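\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Jacobi matrices with prescribed Lyapunov exponent]
{Invariant Jacobi matrices with prescribed Lyapunov exponent: a proof by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hur and Remling proved that every function with the natural properties of a Lyapunov exponent comes from a shift-invariant measure on Jacobi matrices. They proved the same for five other kinds of spectral data. We give a short elementary proof of the full theorem. We place the eigenvalues of a finite Jacobi matrix at the quantiles of the desired density of states, and bound the product of its off-diagonal entries by Lagrange interpolation. This replaces the finite-gap theory, Kotani theory, equilibrium measures, prime ends and kernel convergence of the original proof.
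\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\mathcal J_2$ be the set of operators
\[
(Ju)_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n
\]
on $\ell^2(\Z)$ with $a_n\ge0$, $b_n\in\R$ and $\|J\|\le2$. It is a closed subset of $([0,2]\times[-2,2])^{\Z}$, hence compact and metrizable. An \emph{invariant measure} is a Borel probability measure $\mu$ on $\mathcal J_2$ that is invariant under the shift $n\mapsto n+1$. Its \emph{density of states} $k_\mu$, a probability measure on $[-2,2]$, and the number $A_\mu\in[0,2]$ are defined by
\[
\int f\,dk_\mu=\int\langle\delta_0,f(J)\delta_0\rangle\,d\mu(J)\quad(f\in C[-2,2]),
\qquad
\ln A_\mu=\int\ln a_0\,d\mu .
\]
Both $k_\mu$ and $\ln A_\mu$ are affine in $\mu$. Let $\mathcal M_0$ be the set of invariant measures with $A_\mu>0$.

For $A>0$ and a finite positive measure $k$ on $[-2,2]$, put
\[
U_k(z)=\int\ln|t-z|\,dk(t)\quad(z\in\C),
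\qquad
w_{A,k}(z)=\ln A-\int\ln(t-z)\,dk(t)\quad(z\in\C^+).
\]
Here $\C^+$ is the upper half-plane, and $\Im\ln(t-z)\in(-\pi,0)$. For $\mu\in\mathcal M_0$ write $w_\mu=w_{A_\mu,k_\mu}$. The \emph{Lyapunov exponent} of $\mu$ is $-\Re w_\mu=U_{k_\mu}-\ln A_\mu$.

Let $D$ be the open unit disk and $D^+=D\cap\C^+$. The map $\zeta\mapsto-\zeta-1/\zeta$ takes $D^+$ conformally onto $\C^+$. Call a nonempty open set $\Omega\subset D$ a \emph{symmetric star} if it is invariant under complex conjugation and $r\Omega\subset\Omega$ for $0\le r\le1$.

\begin{theorem}[Hur--Remling {\cite[Theorem 5.4 with Definition 3.1]{HR}}]
Suppose that one of the following objects is given.
\begin{enumerate}
\item A number $A>0$ and a probability measure $k$ on $[-2,2]$ with $U_k\ge\ln A$ on $\C$.
\item A holomorphic function $W$ on $\C^+$ with $\Re W<0$, $0<\Im W<\pi$ and $\Im W'>0$, such that $W'$ extends holomorphically to $\C\setminus[-2,2]$ with $W'(\bar z)=\overline{W'(z)}$, and $yW'(iy)\to i$ as $y\to\infty$.
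\item A harmonic function $\Gamma$ on $\C^+$ with $\Gamma>0$ and $\partial_y\Gamma>0$, such that $\Gamma$ extends harmonically to $\C\setminus[-2,2]$ with $\Gamma(\bar z)=\Gamma(z)$, and $\Gamma(iy)/\ln y\to1$ as $y\to\infty$.
\item A conformal map $G$ of $D$ onto a symmetric star, with $G(0)=0$ and $G'(0)>0$.
\item A symmetric star $\Omega$.
\item An upper semicontinuous function $h:\partial D\to[0,1)$ with $h(e^{-i\theta})=h(e^{i\theta})$.
\end{enumerate}
Then some $\mu\in\mathcal M_0$ generates this object.
\end{theorem}

In cases (1)--(4), ``generates'' means, respectively,
\[
(A,k)=(A_\mu,k_\mu),\qquad W=w_\mu,\qquad \Gamma=-\Re w_\mu,\qquad
G(\zeta)=e^{w_\mu(-\zeta-1/\zeta)}\ \text{ on }D^+ .
\]
In case (5) it means that $\mu$ generates a conformal map onto $\Omega$. In case (6) it means that $\mu$ generates $\Omega_h=\{re^{i\theta}:0\le r<1-h(e^{i\theta})\}$.

\subsection*{Previous work}
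Kotani \cite{K} studied the analogous inverse problem for Schr\"odinger operators. Carmona and Kotani \cite{CK} treated stationary Jacobi matrices, using approximation by periodic problems. As explained in \cite[Section 5]{HR}, this realizes the measure $k$ but does not guarantee the prescribed $A$. The full theorem is due to Hur and Remling, and theirs is the only proof of it that I know. It uses conformal maps of Marchenko--Ostrovskii type \cite{MO} (see \cite{EY} for a survey) and has four stages.
\begin{itemize}
\item Disks with finitely many slits are identified with equilibrium measures of finite-gap sets, using prime ends and potential theory \cite[Lemma 3.3]{HR}.
\item A general $\Omega$ is approximated by such disks. Convergence of the data is proved by analyzing kernel convergence and applying Carath\'eodory's kernel theorem \cite[Lemma 3.2, Theorems 3.1 and 4.1]{HR}.
\item The approximating data are realized by reflectionless finite-gap operators, with the help of the Ishii--Pastur theorem, and a weak limit is taken \cite[Proposition 5.2]{HR}.
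\item The value of $A$ is corrected by splitting $k$ and forming convex combinations. This stage uses the nonnegativity of Lyapunov exponents \cite[Proposition 2.1, Lemma 5.3]{HR}.
\end{itemize}

\subsection*{What is new}
The contribution of this paper is the proof. Its new ingredient is Lemma~\ref{finite}, which turns the hypothesis $U_k\ge\ln A$ directly into a finite Jacobi matrix with the right eigenvalue distribution and a large product of off-diagonal entries. No regularity of $k$ or $U_k$ is needed. Case (1) then uses only linear algebra and weak compactness of probability measures. Cases (2)--(6) reduce to it with no approximation, by the Herglotz representation, the Schwarz lemma and the Riemann mapping theorem. No result of \cite{CK} or \cite{HR} is used.

Several of the devices are known. Cutting a measure into cells of equal mass is a standard way to discretize a potential \cite{To}. Building a Jacobi matrix from discrete orthogonal polynomials is classical, as is the link with Lagrange interpolation; see \cite{BG}. The regularization $\ln(a_0+\varepsilon)$ and the idea of splitting $k$ and mixing are taken from \cite{HR}, although here a trivial bound on matrix entries replaces the nonnegativity of Lyapunov exponents. The reduction of cases (2) and (3) also follows \cite{HR}. The reduction of case (4) is the classical representation of starlike functions \cite[Chapter 2]{Du}, whose proof is included.

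\section{The construction: case (1)}

In both lemmas, $I\subset[-2,2]$ is a compact interval of length $|I|$, $B>0$ is a number, and $k$ is a probability measure on $I$ such that
\[
U_k(x)\ge\ln B\qquad\text{for all }x\in I .
\]
Then $k$ has no atoms, because $U_k=-\infty$ at an atom. So for each $N\ge1$ we can cut $I$ at points
\[
\min I=x_0<x_1<\dots<x_N=\max I
\qquad\text{with}\qquad k([x_{i-1},x_i])=\frac1N .
\]
Let $\nu_N$ be the uniform probability measure on these $N+1$ points. On $[x_{i-1},x_i)$ the distribution functions of $\nu_N$ and $k$ both take values in $[\frac{i-1}N,\frac iN]$. Hence $\nu_N\to k$ weakly.

\begin{lemma}\label{finite}
There is a real symmetric tridiagonal matrix $T_N$ of size $N+1$, with eigenvalues $x_0,\dots,x_N$, whose off-diagonal entries satisfy
\[
0<a_n\le\frac{|I|}2\quad(0\le n<N),
\qquad
a_0a_1\cdots a_{N-1}\ge\frac{B^N}{N+1}.
\]
\end{lemma}

\begin{proof}
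Fix $j$. On each cell $[x_{i-1},x_i]$, the function $|t-x_j|$ is largest at the endpoint farther from $x_j$. That endpoint is $x_{i-1}$ if $i\le j$ and $x_i$ if $i>j$. So each of the $N$ points other than $x_j$ occurs exactly once as a far endpoint. Since each cell has mass $1/N$,
\begin{equation}\label{key}
\sum_{i\ne j}\ln|x_i-x_j|\ \ge\ N\int\ln|t-x_j|\,dk(t)\ \ge\ N\ln B .
\tag{$*$}
\end{equation}

Apply Gram--Schmidt to $1,t,\dots,t^N$ in $L^2(\nu_N)$. This gives an orthonormal basis of real polynomials $p_n(t)=\kappa_nt^n+\cdots$, with $\kappa_n>0$ and $\kappa_0=1$. Let $T_N$ be the matrix of multiplication by $t$ in this basis. It is real symmetric, with eigenvalues $x_0,\dots,x_N$. Since $tp_n$ has degree $n+1$, the matrix is tridiagonal, and
\[
a_n=\langle tp_n,p_{n+1}\rangle=\kappa_n/\kappa_{n+1}>0 .
\]
If $c$ is the midpoint of $I$, then $a_n\le\|T_N-c\|=|I|/2$.

Now compare leading coefficients in the Lagrange interpolation formula for $p_N$. By \eqref{key} and the Cauchy--Schwarz inequality,
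\[
\frac1{a_0\cdots a_{N-1}}=\kappa_N
=\sum_{j=0}^N\frac{p_N(x_j)}{\prod_{i\ne j}(x_j-x_i)}
\le\frac{N+1}{B^N}\int|p_N|\,d\nu_N
\le\frac{N+1}{B^N}. \qedhere
\]
\end{proof}

\begin{lemma}\label{limit}
There is an invariant measure $\mu$ with $k_\mu=k$ and $B\le A_\mu\le|I|/2$.
\end{lemma}

\begin{proof}
The direct sum $\cdots\oplus T_N\oplus T_N\oplus\cdots$ lies in $\mathcal J_2$. It has period $N+1$, and its off-diagonal entries over one period are $a_0,\dots,a_{N-1},0$. Let $\mu_N$ be the average of the point masses at its $N+1$ shifts. This measure is invariant. Also $k_{\mu_N}=\nu_N$, because
\[
\int f\,dk_{\mu_N}=\frac{\operatorname{tr}f(T_N)}{N+1}=\int f\,d\nu_N .
\]
By compactness, a subsequence of $(\mu_N)$ converges weakly to an invariant measure $\mu$.

If $f$ is a polynomial, then $\langle\delta_0,f(J)\delta_0\rangle$ is a polynomial in finitely many entries of $J$, so it is continuous on $\mathcal J_2$. Hence $\int f\,dk_\mu=\lim\int f\,d\nu_N=\int f\,dk$. Polynomials are dense in $C[-2,2]$, so $k_\mu=k$.

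For $\varepsilon>0$, the function $J\mapsto\ln(a_0(J)+\varepsilon)$ is also continuous, and Lemma~\ref{finite} gives
\[
\frac{\ln\varepsilon+N\ln B-\ln(N+1)}{N+1}
\le\int\ln(a_0(J)+\varepsilon)\,d\mu_N(J)
\le\ln\Bigl(\frac{|I|}2+\varepsilon\Bigr).
\]
Letting $N\to\infty$ along the subsequence, we get $\ln B\le\int\ln(a_0+\varepsilon)\,d\mu\le\ln(|I|/2+\varepsilon)$. Now let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of the Theorem in case (1)]
Lemma~\ref{limit} with $I=[-2,2]$ and $B=A$ gives an invariant measure $\mu_+$ with $k_{\mu_+}=k$ and $A_{\mu_+}\ge A$.

Next, cut $[-2,2]$ into finitely many closed intervals $I_j$ of length at most $2A$. Put $c_j=k(I_j)$, discard the intervals with $c_j=0$, and let $k_j=c_j^{-1}k|_{I_j}$. Since $k$ has no atoms, $k=\sum c_jk_j$. For $x\in I_j$,
\[
c_jU_{k_j}(x)=U_k(x)-\int_{[-2,2]\setminus I_j}\ln|t-x|\,dk(t)\ge\ln A-\ln4 .
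\]
So Lemma~\ref{limit} applies to $k_j$ on $I_j$, with $B=(A/4)^{1/c_j}$. It gives an invariant measure $\lambda_j$ with $k_{\lambda_j}=k_j$ and $0<A_{\lambda_j}\le|I_j|/2\le A$. Then $\mu_-=\sum c_j\lambda_j$ satisfies $k_{\mu_-}=k$, and
\[
-\infty<\ln A_{\mu_-}\le\ln A\le\ln A_{\mu_+}<\infty .
\]
Since $k_\mu$ and $\ln A_\mu$ are affine in $\mu$, some convex combination $\mu$ of $\mu_-$ and $\mu_+$ has $k_\mu=k$ and $A_\mu=A$. In particular, $\mu\in\mathcal M_0$.
\end{proof}

\section{Reduction of cases (2)--(6) to case (1)}

It suffices to obtain the given object from some $w_{A,k}$, where $k$ is a probability measure on $[-2,2]$ and $\Re w_{A,k}<0$ on $\C^+$. Indeed, this inequality says that $U_k>\ln A$ on $\C^+$. We have $U_k(\bar z)=U_k(z)$, and $U_k(x+iy)\downarrow U_k(x)$ as $y\downarrow0$ by monotone convergence. So $U_k\ge\ln A$ on $\C$, and case (1) gives $\mu\in\mathcal M_0$ with $w_\mu=w_{A,k}$.

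We use two textbook forms of the Herglotz representation; see \cite[Appendix B]{Te} and \cite[Chapter 1]{Du}.
\begin{itemize}
\item[(H1)] Let $f$ be holomorphic on $\C^+$ with $\Im f\ge0$, and suppose that $f$ extends continuously to $\R\setminus[-2,2]$ with real values. Then $f(z)=\alpha+\beta z+\int(t-z)^{-1}dk(t)$, where $\alpha\in\R$, $\beta\ge0$, and $k$ is a finite positive measure on $[-2,2]$.
\item[(H2)] Let $q$ be holomorphic on $D$ with $\Re q\ge0$ and $q(0)=1$. Then $q(\zeta)=\int\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,d\sigma(\theta)$ for a probability measure $\sigma$ on $[0,2\pi)$.
\end{itemize}

\begin{proof}[Cases (2) and (3)]
In case (2), put $\Gamma=-\Re W$. In both cases let $f=-\partial_x\Gamma+i\,\partial_y\Gamma$; in case (2) this is $W'$. The function $f$ satisfies the hypotheses of (H1). (In case (3), it is real on $\R\setminus[-2,2]$ because $\Gamma$ is even in $y$.) Integrating the formula in (H1) and taking real parts gives
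\[
\Gamma(x+iy)=U_k(x+iy)-\ln A-\alpha x-\tfrac12\beta(x^2-y^2)
\]
for some $A>0$. As $x\to\pm\infty$ we have $U_k(x+i)=O(\ln|x|)$, while $\Gamma(x+i)>0$. This forces $\beta=0$, and then $\alpha=0$.

It follows that $yf(iy)\to ik(\R)$ and $\Gamma(iy)/\ln y\to k(\R)$ as $y\to\infty$. So $k(\R)=1$ in either case. Also $-\Re w_{A,k}=\Gamma>0$, which settles case (3).

In case (2), $W-w_{A,k}$ has zero real part, so it is an imaginary constant. Now $\Im w_{A,k}(x+i)$ tends to $0$ as $x\to-\infty$ and to $\pi$ as $x\to+\infty$. Since $0<\Im W<\pi$, the constant is zero.
\end{proof}

\begin{proof}[Case (4)]
The function $q(\zeta)=\zeta G'(\zeta)/G(\zeta)$ is holomorphic and zero-free on $D$, and $q(0)=1$. Since $G(D)$ is a star, for $s\ge0$ the function $\varphi_s=G^{-1}(e^{-s}G)$ is a holomorphic self-map of $D$ fixing $0$. By the Schwarz lemma, $|\varphi_s(\zeta)|\le|\zeta|=|\varphi_0(\zeta)|$. Thus, for $\zeta\ne0$,
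\[
0\ge\frac{\partial}{\partial s}\ln|\varphi_s(\zeta)|\,\Big|_{s=0+}=-\Re\frac1{q(\zeta)} .
\]
Hence $\Re q\ge0$, and (H2) applies.

Since $G(D)$ is symmetric, uniqueness of the normalized Riemann map gives $G(\zeta)=\overline{G(\bar\zeta)}$, and so $q(\zeta)=\overline{q(\bar\zeta)}$. Averaging the integrals for $q(\zeta)$ and $\overline{q(\bar\zeta)}$ gives
\[
q(\zeta)=\int\frac{1-\zeta^2}{1-2\zeta\cos\theta+\zeta^2}\,d\sigma(\theta)
=\int\frac{1-\zeta^2}{1+t\zeta+\zeta^2}\,dk(t),
\]
where $k$ is the image of $\sigma$ under $\theta\mapsto-2\cos\theta$.

Put $A=G'(0)$ and $F(\zeta)=\exp w_{A,k}(-\zeta-1/\zeta)$ for $\zeta\in D^+$. Then
\[
\frac{\zeta F'(\zeta)}{F(\zeta)}
=\int\frac{1/\zeta-\zeta}{t+\zeta+1/\zeta}\,dk(t)=q(\zeta),
\]
so $F/G$ is constant on $D^+$. As $z\to\infty$ we have $w_{A,k}(z)=\ln A-\ln(-z)+o(1)$, so $F(\zeta)/\zeta\to A=G'(0)$ as $\zeta\to0$. Therefore $F=G$ on $D^+$. Finally, $|G|<1$ gives $\Re w_{A,k}<0$ on $\C^+$.
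\end{proof}

\begin{proof}[Cases (5) and (6)]
A symmetric star is a bounded simply connected domain containing $0$. By the Riemann mapping theorem it is the image of a map $G$ as in (4), which settles case (5). In case (6), $h$ is upper semicontinuous, and in particular $\max h<1$. So $\Omega_h$ is open. It is therefore a symmetric star, and case (5) applies.
\end{proof}

This completes the proof of the Theorem.

\end{document}
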